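\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Shifted convolution sums along Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the correlations of the divisor function and of Hecke eigenvalues between $n$ and $\lfloor \alpha n+\beta\rfloor$. For Diophantine $\alpha$ we solve the corresponding additive divisor problem with a power saving. For two distinct cusp forms we obtain a power saving for every positive real slope, uniformly on compact sets. The proof combines the effective equidistribution theorem of Lindenstrauss, Mohammadi and Wang with a count of the simultaneous cusp excursions of two horocycles.
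\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the \emph{shifted convolution problem} for automorphic forms on $\operatorname{GL}_2$. Its prototype is the binary additive divisor problem. Sharpening a result of Ingham \cite{Ingham}, Estermann \cite{Estermann} showed that for any $h\geq 1$ there are a quadratic polynomial $P_h$ and $\delta>0$ with
\begin{equation}\label{eq:estermann}
\sum_{n\leq X}d(n)d(n+h)=XP_h(\log X)+O(X^{1-\delta}).
\end{equation}
Duke, Friedlander and Iwaniec \cite{DFI} replaced the line $m=n+h$ by an arbitrary line of rational slope. For the Hecke eigenvalues of two cusp forms $f$ and $g$ and fixed $a,b\geq1$, $h\neq 0$, the analogous statement is (see Harcos \cite{Harcos})
\begin{equation}\label{eq:rational}
\sum_{\substack{bm-an=h\\ n\leq X}}\lambda_f(n)\lambda_g(m)\ll X^{1-\delta}.
\end{equation}

Here we extend \eqref{eq:estermann} and \eqref{eq:rational} to lines of real slope. We call a sequence \emph{admissible} if it is either the divisor function $d$ or the sequence $\lambda_f$ of normalized Hecke eigenvalues of a Hecke cusp form $f$ for $\SL_2(\ZZ)$, holomorphic or Maass. Admissible sequences are real, and we extend them by zero to the non-positive integers. For admissible $\lambda_1,\lambda_2$ and real numbers $\alpha>0$ and $\beta$ we consider
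\[
S_{\lambda_1,\lambda_2}(X)=\sum_{1\leq n\leq X}\lambda_1(n)\lambda_2(\lfloor \alpha n+\beta\rfloor).
\]
Our main results are the following two theorems.

\begin{thm}\label{thm:dioph}
There is an absolute constant $\delta>0$ with the following property. Let $\beta\in\RR$, let $\tau\geq2$ and let $\alpha>0$ satisfy $|\alpha-a/b|\gg b^{-\tau}$ for all integers $a$ and $b\geq 1$. Then
\[
\sum_{n\leq X}d(n)d(\lfloor \alpha n+\beta\rfloor)=\int_0^X(\log t+2\gamma)(\log (\alpha t)+2\gamma)\dd t+O(X^{1-\delta/\tau}).
\]
If $\lambda_1,\lambda_2$ are admissible and not both equal to $d$, then $S_{\lambda_1,\lambda_2}(X)\ll X^{1-\delta/\tau}$. The implied constants depend on $\alpha,\beta,\tau$ and the sequences.
\end{thm}

By Roth's theorem this covers all positive algebraic irrationals. For cusp forms no Diophantine condition is needed.

\begin{thm}\label{thm:allslopes}
There is an absolute constant $\delta>0$ such that for any two distinct normalized Hecke cusp forms $f,g$ for $\SL_2(\ZZ)$ and any $A\geq 1$ we have
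\[
\sum_{n\leq X}\lambda_f(n)\lambda_g(\lfloor \alpha n+\beta\rfloor)\ll_{f,g,A}X^{1-\delta},
\]
uniformly in $1/A\leq\alpha\leq A$ and $|\beta|\leq A$. If $f=g$, the sum is $o(X)$ for every irrational $\alpha>0$ and every $\beta\in\RR$.
\end{thm}

Theorem \ref{thm:precise} gives an asymptotic formula, uniform in $\alpha$, which includes the case $f=g$. We say that $\alpha$ is \emph{$(Q,X)$-approximable} if there are positive integers $a,b$ with
\[
b\leq Q\qquad\text{and}\qquad \Big|\alpha-\frac ab\Big|\leq \frac QX.
\]
When $Q$ is a small power of $X$, such slopes can be reduced to \eqref{eq:rational}. All other slopes are covered by our main technical result.

\begin{thm}\label{thm:technical}
There is an absolute constant $\kappa>0$ with the following property. Fix $A\geq1$, $0<\eta\leq\frac14$ and admissible sequences $\lambda_1,\lambda_2$. Let $X\geq 2$, $Q=X^\eta$, $1/A\leq\alpha\leq A$ and $|\beta|\leq A$, and assume that $\alpha$ is not $(Q,X)$-approximable. Then, uniformly in $\alpha$ and $\beta$,
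\[
S_{\lambda_1,\lambda_2}(X)=\begin{cases}\displaystyle\int_0^X(\log t+2\gamma)(\log(\alpha t)+2\gamma)\dd t+O(XQ^{-\kappa})&\text{if }\lambda_1=\lambda_2=d,\\[2mm] O(XQ^{-\kappa})&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{rem}
In contrast to \eqref{eq:estermann}, the main term has no singular series. It is the integral of the product of the two densities.
\end{rem}

\begin{rem}
We do not obtain numerical values for $\delta$ and $\kappa$. They depend on the exponents in the equidistribution theorem of \cite{LMW}, which we use as a black box.
\end{rem}

Two lines of earlier work are close to ours. The first concerns multiplicative functions on Beatty sequences. Mean values of a single function were studied by Abercrombie \cite{Abercrombie} and by Abercrombie, Banks and Shparlinski \cite{ABS}. Answering the two-point case of a question of Frantzikinakis, Ter\"av\"ainen and Walker \cite{TW} proved that the Liouville function, and more general bounded multiplicative functions, decorrelate along pairs of Beatty sequences. Their result is qualitative and logarithmically averaged.

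The second concerns the Oppenheim conjecture. The sum $S_{d,d}(X)$ counts integer points at which the form $x_1x_2-\alpha x_3x_4$, of signature $(2,2)$, takes values in a unit interval. For points in dilates of a fixed bounded body, asymptotic formulae in this signature are due to Eskin, Margulis and Mozes \cite{EMM}. Lindenstrauss, Mohammadi and Wang \cite{LMWtorus} obtained a power saving for the forms that govern the pair correlation of a flat torus. We follow the general plan of these works, namely equidistribution together with a separate treatment of the cusp. In our case the region $x_3x_4\leq X$ is not the dilate of a bounded body, and for cusp forms there is no underlying lattice point problem. We are not aware of an earlier power saving for $S_{\lambda_1,\lambda_2}(X)$ at any explicit irrational slope.

Let us sketch the proof of Theorem \ref{thm:technical}. We smooth the condition $0\leq \alpha n+\beta-m<1$ and detect it by a Fourier integral. The terms with $n\asymp N$ then give
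\begin{equation}\label{eq:introint}
\frac{N}{\alpha^{1/2}}\int_\RR v(x)\,\overline{\varphi_1\big(\nn(\alpha x)\ab(\alpha/N)\big)}\,\varphi_2\big(\nn(x)\ab(1/N)\big)\dd x,
\end{equation}
where $v$ is a weight and $\varphi_1,\varphi_2$ are smooth functions of mean zero on $Y=\SL_2(\ZZ)\backslash\SL_2(\RR)$. Any power saving in the integral suffices, but taking absolute values gives none. The integral runs over an expanding horocycle in $Y\times Y$. For rational $\alpha$ this horocycle lies on a Hecke correspondence, which is why spectral theory applies to \eqref{eq:rational}. If $\alpha$ is not approximable, its base point is not too close to any Hecke correspondence of small degree, and it equidistributes in $Y\times Y$ by \cite{LMW}. For the divisor function, $\varphi_j$ comes from an Eisenstein series and just fails to be square integrable. We must therefore also show that the two coordinates are rarely high in the cusp at the same time. The sections are as follows.
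\begin{itemize}
\item In Section \ref{s:smooth} we remove the floor function at the cost of a small error.
\item In Section \ref{s:horo} we construct $\varphi_1,\varphi_2$ and arrive at \eqref{eq:introint}.
\item In Section \ref{s:cusp} we bound the contribution of the cusp and pass to compactly supported functions.
\item In Section \ref{s:major} we treat approximable slopes for cusp forms.
\item In Section \ref{s:equi} we state the theorem of \cite{LMW}, exclude the periodic orbits and bound the compactly supported part.
\item In Section \ref{s:proof} we extract the main term and prove Theorems \ref{thm:technical} and \ref{thm:dioph}.
\item In Section \ref{s:RS} we evaluate the diagonal by Rankin--Selberg theory and prove Theorem \ref{thm:allslopes}.
\end{itemize}

\subsection*{Notation}
We put $e(x)=e^{2\pi ix}$, write $\|x\|$ for the distance from $x$ to $\ZZ$ and $\gamma$ for Euler's constant. Throughout, $1/A\leq\alpha\leq A$ and $|\beta|\leq A$. Implied constants may depend on $A$, $\eta$, the sequences, the order of any derivative involved, and the arbitrarily small number $\varepsilon>0$, whose value is not the same at each occurrence. The quantities $X$ and $N$ are always large in terms of these data.

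Let $G=\SL_2(\RR)$, $\Gamma=\SL_2(\ZZ)$ and $Y=\Gamma\backslash G$, and let
\[
\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \ab(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\text{so that}\quad \ab(y)\nn(x)=\nn(xy)\ab(y).
\]
Integrals over $Y$ and $Y\times Y$ are taken against the invariant probability measure. The group $G$ acts on $Y\times Y$ diagonally from the right. The height of $\Gamma g\in Y$ is
\[
\hgt(\Gamma g)=\max_{\sigma\in\Gamma}\operatorname{Im}(\sigma g\cdot i).
\]
The set $\{\hgt>t\}$ has measure $O(1/t)$, and $\hgt(z\nn(s))\ll(1+|s|)^2\hgt(z)$. We fix a basis of the Lie algebra, acting by right differentiation. For a smooth function $\psi$ on $Y$ or $Y\times Y$ we let $\|\psi\|_r$ be the maximum of $\sup|D\psi|$ over the monomials $D$ of degree at most $r$ in this basis.

\section{Smoothing the floor function}\label{s:smooth}

Every admissible sequence satisfies
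\begin{equation}\label{eq:fourth}
\sum_{n\leq N}|\lambda(n)|^4\ll N^{1+\varepsilon}.
\end{equation}
For $d$ and for holomorphic forms this follows from the divisor bound and Deligne's bound. For Maass forms it is a standard consequence of Rankin--Selberg theory for the symmetric square lift \cite{GJ}. Let $\mathcal E$ be a set of pairs $(n,m)$ with $n,m\ll N$ in which each value of $n$ and each value of $m$ occurs $O(1)$ times. Then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{(n,m)\in\mathcal E}|\lambda_1(n)\lambda_2(m)|\ll |\mathcal E|^{1/2}N^{1/2+\varepsilon}.
\end{equation}

We prove Theorem \ref{thm:technical} one dyadic block at a time.

\begin{notation}\label{not:block}
Fix $\eta>0$. Let $N<N'\leq 2N$ and $N^{\eta/2}\leq Q\leq N^{1/2}$, and assume that $\alpha$ is not $(Q,N)$-approximable. We write
\[
S(N,N')=\sum_{N<n\leq N'}\lambda_1(n)\lambda_2(\lfloor\alpha n+\beta\rfloor).
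\]
The parameters $P$ and $Z$ are fixed positive powers of $Q$, chosen in Section \ref{s:proof}, with
\[
P^{60}\leq Z\leq Q^{1/4}.
\]
We put $J=\lceil P^2\rceil$. This notation is in force up to Proposition \ref{prop:block}, except in Section \ref{s:major}.
\end{notation}

\begin{lem}\label{lem:dioph}
We have
\begin{equation}\label{eq:count}
\big|\{1\leq n\leq 3N:\ \|\alpha n+\beta\|\leq 1/P\}\big|\ll N/P,
\end{equation}
and for $1\leq U\leq N$ we have
\begin{equation}\label{eq:vinogradov}
\sum_{1\leq u\leq U}\frac1{u+N\|\alpha u\|}\ll\Big(\frac1Q+\frac UN\Big)\log N.
\end{equation}
\end{lem}

\begin{proof}
By Dirichlet's theorem there are coprime integers $a,b$ with $1\leq b\leq N/Q$ and $|\alpha-a/b|\leq Q/(bN)\leq b^{-2}$. Since $\alpha\geq 1/A$ we have $a\geq1$. Since $\alpha$ is not $(Q,N)$-approximable we have $b>Q$.

As $n$ runs over $b$ consecutive integers, the points $\alpha n$ lie within $1/b$ of the $b$ distinct points of a translate of $b^{-1}\ZZ/\ZZ$. Hence $O(1+b/P)$ of these integers are counted in \eqref{eq:count}. Summing over $O(N/b)$ such blocks and using $b>P$ proves \eqref{eq:count}.

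Vinogradov's lemma (see \cite{Vaughan}, Lemma 2.2) states that
\[
\sum_{1\leq u\leq U}\min\Big(\frac Nu,\frac1{\|\alpha u\|}\Big)\ll\Big(\frac Nb+U+b\Big)\log(2Ub).
\]
Dividing by $N$ and using $Q<b\leq N/Q$ gives \eqref{eq:vinogradov}.
\end{proof}

We choose three smooth functions with values in $[0,1]$, whose $j$-th derivatives are $O(P^j)$:
\begin{itemize}
\item $V$ equals $1$ on $[0,1]$ and is supported in $[-1/P,1+1/P]$,
\item $W_1$ equals $1$ on $[1,N'/N]$ and is supported in $[1-1/P,N'/N+1/P]\subset[\frac12,3]$,
\item $W_2$ equals $1$ on $[1/(4A),4A]$ and is supported in $[1/(5A),5A]$.
\end{itemize}
Define
\[
E_j(x)=\sum_{n\geq1}\lambda_j(n)W_j\Big(\frac nN\Big)e(nx),\qquad v(x)=e(-\beta x)\int_\RR V(t)e(tx)\dd t.
\]
Integration by parts shows that for every $j\geq0$
\begin{equation}\label{eq:v}
|v(x)|+|v'(x)|\ll_j(1+|x|/P)^{-j},\qquad\text{and}\qquad v(0)=1+O(1/P).
\end{equation}

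\begin{prop}\label{prop:smooth}
We have
\[
S(N,N')=\int_\RR v(x)\overline{E_1(\alpha x)}E_2(x)\dd x+O(N^{1+\varepsilon}P^{-1/2}).
\]
\end{prop}

\begin{proof}
By Fourier inversion the integral equals
\[
\sum_{n,m\geq1}\lambda_1(n)\lambda_2(m)W_1\Big(\frac nN\Big)W_2\Big(\frac mN\Big)V(\alpha n+\beta-m).
\]
The factor $W_2(m/N)$ equals $1$ whenever the other two weights are non-zero. Moreover $m=\lfloor\alpha n+\beta\rfloor$ means $0\leq\alpha n+\beta-m<1$. Thus a pair $(n,m)$ has the same weight here as in $S(N,N')$, unless $n$ is within $N/P$ of $N$ or $N'$, or $\|\alpha n+\beta\|\leq1/P$. By \eqref{eq:count} this concerns $O(N/P)$ integers $n\leq 3N$. Since $m=\alpha n+O(1)$ for all pairs of non-zero weight, \eqref{eq:holder} applies and gives the claim.
\end{proof}

\section{Reduction to horocycle integrals}\label{s:horo}

We now realize the exponential sums $E_j$ as values of automorphic functions. This is a standard use of the Kirillov model. We give a direct construction, which makes the dependence on $P$ visible.

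\begin{lem}\label{lem:vector}
Let $\lambda$ be admissible and let $W$ be a smooth function supported in $[1/(5A),5A]$ with $W^{(j)}\ll P^j$ for all $j\geq 0$. There is a smooth function $\varphi$ on $Y$ with $\int_Y\varphi=0$ such that for $x\in\RR$ and $y>0$
\begin{equation}\label{eq:expansion}
\varphi(\nn(x)\ab(y))=y^{1/2}\sum_{n\geq1}\lambda(n)W(ny)e(nx),
\end{equation}
and such that for every monomial $D$ of degree $r$
\begin{equation}\label{eq:growth}
D\varphi(z)\ll P^{2r+3}\hgt(z)^{1/2}\log(2\hgt(z)).
\end{equation}
If $\lambda\neq d$, then moreover $\varphi\ll P^3$.
\end{lem}

\begin{proof}
If $\lambda=\lambda_f$, let $\varphi_0$ be the usual lift of $f$ to $Y$. If $\lambda=d$, let $\varphi_0$ be the lift of the completed Eisenstein series at $s=\frac12$. After scaling,
\begin{equation}\label{eq:phi0}
\varphi_0(\nn(x)\ab(y))=c_0(y)+y^{1/2}\sum_{n\neq0}\lambda(|n|)W_0(ny)e(nx).
\end{equation}
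For $t>0$ we have $W_0(t)=t^{(k-1)/2}e^{-2\pi t}$ if $f$ is holomorphic of weight $k$. In the other cases $W_0(t)=K_{i\nu}(2\pi t)$ for some real $\nu$. The function $\varphi_0$ and each of its derivatives is $O(\hgt^{1/2}\log(2\hgt))$, and is bounded in the cuspidal case.

In all cases $W_0(t)\neq0$ for large $t$. Replacing $\varphi_0(z)$ by $T^{-1/2}\varphi_0(z\ab(T))$ for a large constant $T$ preserves the growth bounds and the shape of \eqref{eq:phi0}, and changes $W_0(t)$ into $W_0(Tt)$. We may therefore assume that $W_0$ has no zero in $[1/(5A),5A]$. Put
\[
w(s)=\int_0^\infty\frac{W(t)}{W_0(t)}e(-st)\dd t,\qquad \varphi(z)=\int_\RR w(s)\varphi_0(z\nn(s))\dd s.
\]
Then $w(s)\ll_j(1+|s|/P)^{-j}$ for all $j$. The integral $\int w(s)e(st)\dd s$ equals $W(t)/W_0(t)$ on the support of $W$ and vanishes for all other real $t$. Since $\nn(x)\ab(y)\nn(s)=\nn(x+ys)\ab(y)$, the expansion \eqref{eq:expansion} follows from \eqref{eq:phi0}. As $\varphi_0$ is integrable and $\int w=0$, we also get $\int_Y\varphi=0$.

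A derivative of order $r$ of $z\mapsto\varphi_0(z\nn(s))$ is a combination of derivatives of $\varphi_0$ at $z\nn(s)$ with coefficients $O((1+|s|)^{2r})$. It is therefore
\[
\ll(1+|s|)^{2r+2}\hgt(z)^{1/2}\log(2\hgt(z)).
\]
Integrating against $|w|$ gives \eqref{eq:growth}. The last assertion follows from the boundedness of $\varphi_0$.
\end{proof}

Let $\varphi_1$ be the function attached to $\lambda_1$ and $t\mapsto W_1(t/\alpha)$, and let $\varphi_2$ be the function attached to $\lambda_2$ and $W_2$. We define $\Phi(z_1,z_2)=\overline{\varphi_1(z_1)}\varphi_2(z_2)$ and
\[
z(x)=(z_1(x),z_2(x))=\big(\Gamma\nn(\alpha x)\ab(\alpha/N),\ \Gamma\nn(x)\ab(1/N)\big).
\]
The height $\alpha/N$ in the first coordinate is chosen so that both coordinates move at the same speed:
\begin{equation}\label{eq:flow}
z(x)\nn(s)=z(x+s/N).
\end{equation}

\begin{cor}\label{cor:horo}
We have $\overline{E_1(\alpha x)}E_2(x)=N\alpha^{-1/2}\Phi(z(x))$, and hence
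\[
S(N,N')=\frac N{\alpha^{1/2}}\int_\RR v(x)\Phi(z(x))\dd x+O(N^{1+\varepsilon}P^{-1/2}).
\]
\end{cor}

\begin{proof}
By \eqref{eq:expansion} we have $E_1(\alpha x)=(N/\alpha)^{1/2}\varphi_1(z_1(x))$ and $E_2(x)=N^{1/2}\varphi_2(z_2(x))$. Now apply Proposition \ref{prop:smooth}.
\end{proof}

\section{Excursions into the cusp}\label{s:cusp}

Write $h_j(x)=\hgt(z_j(x))$, so that $h_j(x)\ll N$. Near $x=0$ both heights are large, and this excursion produces the main term. In this section we show that all other excursions are negligible.

\begin{lem}\label{lem:cusp}
Let $\mathcal B$ be the set of $x$ with $Z/N\leq|x|\leq J$ and $\max(h_1(x),h_2(x))>Z$. Then
\[
\int_{\mathcal B}\big(h_1(x)h_2(x)\big)^{1/2}\dd x\ll N^\varepsilon J^2Z^{-1/3}.
\]
\end{lem}

\begin{proof}
Put $\alpha_1=\alpha$ and $\alpha_2=1$. Suppose that $|x|\leq J$ and $h_j(x)>H\geq1$. By the definition of the height there are coprime integers $a_j$ and $c_j\geq1$ with
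\[
h_j(x)=\frac{\alpha_j/N}{(c_j\alpha_jx-a_j)^2+(c_j\alpha_j/N)^2}.
\]
It follows that
\begin{equation}\label{eq:sizes}
c_j\ll(N/H)^{1/2},\qquad |c_j\alpha_jx-a_j|\ll(NH)^{-1/2},\qquad a_j\ll Jc_j,
\end{equation}
and
\begin{equation}\label{eq:pointwise}
h_j(x)^{1/2}\ll\frac{N^{1/2}}{c_j(1+N|\alpha_jx-a_j/c_j|)}.
\end{equation}

We first consider the part of $\mathcal B$ on which one of the two heights is at most $Z^{1/3}$. We apply \eqref{eq:sizes} and \eqref{eq:pointwise} with $H=Z$ to the other height and sum over all possible fractions. This part contributes
\[
\ll Z^{1/6}\sum_{c\ll(N/Z)^{1/2}}Jc\cdot\frac{N^{1/2}}c\cdot\frac{\log N}N\ll JZ^{-1/3}\log N.
\]

On the remaining part both heights exceed $H=Z^{1/3}$. Let $u=a_2c_1$ and $u'=a_1c_2$. From \eqref{eq:sizes} we obtain
\begin{equation}\label{eq:uu}
u'-\alpha u=c_2(a_1-c_1\alpha x)+\alpha c_1(c_2x-a_2)\ll Z^{-1/3},\qquad u\ll Jc_1c_2\ll JNZ^{-1/3}.
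\end{equation}
In particular $u'$ is the integer nearest to $\alpha u$, and $u=0$ if and only if $u'=0$. In that case $a_1=a_2=0$ and $c_1=c_2=1$. By \eqref{eq:pointwise} the corresponding $x$ contribute
\[
\ll\int_{|x|\geq Z/N}\frac{\mathrm{d}x}{Nx^2}\ll\frac1Z.
\]

Now fix a quadruple $(a_1,c_1,a_2,c_2)$ satisfying \eqref{eq:uu} with $u\neq0$. For each $x$, at least one of the two numbers $1+N|\alpha_jx-a_j/c_j|$ is $\gg1+N|a_1/c_1-\alpha a_2/c_2|$. The reciprocal of the other one has integral $O(N^{-1}\log N)$ over $[-J,J]$. By \eqref{eq:pointwise} the quadruple therefore contributes
\[
\ll\frac{\log N}{c_1c_2(1+N|a_1/c_1-\alpha a_2/c_2|)}=\frac{\log N}{c_1c_2+N\|\alpha u\|}\ll\frac{J\log N}{|u|+N\|\alpha u\|}.
\]
A given $u\neq0$ comes from at most $d(|u|)d(|u'|)\ll N^\varepsilon$ quadruples. We sum over $u$ using \eqref{eq:vinogradov} with $U\asymp JNZ^{-1/3}$, which is less than $N$. The total is
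\[
\ll N^\varepsilon J\big(Q^{-1}+JZ^{-1/3}\big)\ll N^\varepsilon J^2Z^{-1/3}.\qedhere
\]
\end{proof}

Let $\chi\colon\RR\to[0,1]$ be a fixed smooth function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. We truncate $\varphi_j$ by setting
\[
\psi_j(z)=\chi\Big(\frac{\hgt(z)}Z\Big)\varphi_j(z),\qquad\Psi(z_1,z_2)=\overline{\psi_1(z_1)}\psi_2(z_2).
\]
On $\{\hgt>1\}$ the height is smooth and its derivatives are $O(\hgt)$, so the cutoff has bounded derivatives. Using \eqref{eq:growth} and $\int_Y\varphi_j=0$ we find
\begin{equation}\label{eq:psi}
\|\psi_j\|_r\ll P^{2r+3}Z,\qquad\Big|\int_Y\psi_j\Big|\leq\int_{\hgt>Z}|\varphi_j|\ll P^3Z^{-1/3}.
\end{equation}

\begin{cor}\label{cor:trunc}
We have
\[
\int_\RR v(x)\Phi(z(x))\dd x=\int_{|x|\leq Z/N}v(x)\Phi(z(x))\dd x+\int_{-J}^Jv(x)\Psi(z(x))\dd x+O(N^\varepsilon P^{10}Z^{-1/3}).
\]
\end{cor}

\begin{proof}
By \eqref{eq:growth} we have $\Phi(z(x))\ll N^\varepsilon P^6(h_1(x)h_2(x))^{1/2}\ll N^2$. Since $P$ is at least a fixed positive power of $N$, the range $|x|>J$ contributes $O(1/N)$ by \eqref{eq:v}. In the range $Z/N\leq|x|\leq J$ the difference $\Phi(z(x))-\Psi(z(x))$ vanishes outside $\mathcal B$ and is at most $|\Phi(z(x))|$ in absolute value, so Lemma \ref{lem:cusp} gives the stated error. Finally, the integral of $|\Psi(z(x))|$ over $|x|\leq Z/N$ is $O(P^6Z^3/N)$, which is smaller because $Z\leq N^{1/8}$.
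\end{proof}

\section{The special case of approximable slopes}\label{s:major}

If $\alpha$ is very close to a fraction of small height, then the points $(n,\lfloor\alpha n+\beta\rfloor)$ lie on few lines of rational slope. We use the following uniform version of \eqref{eq:rational}.

\begin{thm}[\cite{Harcos}, Theorem 1]\label{thm:harcos}
Let $f,g$ be Hecke cusp forms, let $a,b\geq1$ be coprime and let $h\neq0$ be an integer. Let $B,M\geq1$ and let $F$ be a smooth function supported in $[M/4,5M]^2$ with $\partial_x^i\partial_y^jF\ll(B/M)^{i+j}$ for all $i,j\geq0$. Then, uniformly in $a,b$ and $h$,
\[
\sum_{bm-an=h}\lambda_f(n)\lambda_g(m)F(an,bm)\ll B^{11/10}(ab)^{-1/10}M^{9/10+\varepsilon}.
\]
\end{thm}

\begin{prop}\label{prop:major}
Let $Q=X^{1/200}$ and suppose that $\alpha=a/b+\xi$ with coprime $a,b\geq1$, $b\leq Q$ and $|\xi|\leq Q/X$. Let $I=\{t\in(0,X]:\ 0\leq\xi t+\beta<1\}$. Then for any two Hecke cusp forms $f,g$ we have
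\[
S_{\lambda_f,\lambda_g}(X)=\sum_{k\colon bk\in I}\lambda_f(bk)\lambda_g(ak)+O(X^{99/100}).
\]
\end{prop}

\begin{proof}
For integers $n,m$ put $h=bm-an$. Then $\alpha n+\beta-m=\xi n+\beta-h/b$. Hence
\[
S_{\lambda_f,\lambda_g}(X)=\sum_{h\in\ZZ}\ \sum_{\substack{bm-an=h\\ n\in I_h}}\lambda_f(n)\lambda_g(m),\qquad I_h=\Big\{t\in(0,X]:\ 0\leq\xi t+\beta-\frac hb<1\Big\}.
\]
Each $I_h$ is an interval, and it is empty unless $h\ll Q^2$. The term $h=0$ is the sum in the statement.

Among the terms with $h\neq0$, those with $n\leq X^{1/2}$ contribute $O(X^{1/2+\varepsilon})$ altogether by \eqref{eq:holder}. For each $h\neq0$ we split the remaining integers of $I_h$ into $O(\log X)$ blocks $N<n\leq N'$ with $X^{1/2}\leq N<N'\leq2N$. In each block we insert a smooth weight $W_1(n/N)$ as in Section \ref{s:smooth}, with $B=N^{1/20}$ in place of $P$. By \eqref{eq:holder} this costs $O(N^{39/40+\varepsilon})$.

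Since $h=o(N)$, all terms of the smoothed sum have $\frac13\leq bm/(aN)\leq4$. We may thus insert a fixed smooth cutoff in $bm/(aN)$, supported in $[\frac14,5]$, and apply Theorem \ref{thm:harcos} with $M=aN\ll QN$. The smoothed sum is
\[
\ll N^{11/200}(QN)^{9/10+\varepsilon}\ll X^{39/40}.
\]
Summing over the blocks and over $h$ gives $O(Q^2X^{39/40+\varepsilon})=O(X^{99/100})$.
\end{proof}

\section{Bounds for compactly supported test functions}\label{s:equi}

We return to Notation \ref{not:block}. We first state the equidistribution theorem, then verify that its exceptional case does not occur, and finally apply it to the second integral in Corollary \ref{cor:trunc}.

\subsection{Effective equidistribution}
An orbit $zG\subset Y\times Y$ is \emph{periodic} if the stabilizer of $z$ is a lattice in $G$. Its volume is the covolume of that lattice for a fixed Haar measure. The following is the main theorem of Lindenstrauss, Mohammadi and Wang for the arithmetic lattice $\Gamma\times\Gamma$ in $G\times G$. We have passed from $G/\Gamma$ to $\Gamma\backslash G$ by inversion, and bounded their Sobolev norm in terms of $\|\cdot\|_r$ and the height of the support.

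\begin{thm}[\cite{LMW}, Theorem 1.1]\label{thm:LMW}
There are absolute constants $A_0,r\geq1$ and $\kappa_0>0$ with the following property. Let $\Omega\subset Y\times Y$ be compact and let $z_0\in\Omega$. Let $R$ be large enough in terms of $\Omega$ and let $N\geq R^{A_0}$. Then at least one of the following holds.
\begin{enumerate}
\item For every $H\geq1$ and every smooth function $\Theta$ on $Y\times Y$ supported where both heights are at most $H$,
\[
\int_0^1\Theta\big(z_0\nn(x)\ab(1/N)\big)\dd x=\int_{Y\times Y}\Theta+O\big(H^{A_0}\|\Theta\|_rR^{-\kappa_0}\big).
\]
\item There is a point at distance $O(R^{A_0}(\log N)^{A_0}/N)$ from $z_0$ whose $G$-orbit is periodic of volume $O(R)$.
\end{enumerate}
\end{thm}

Here the distance is induced by a left-invariant Riemannian metric on $G\times G$. From now on $r$ denotes the constant of Theorem \ref{thm:LMW}. We take it large enough for the following mixing estimate of Ratner \cite{Ratner}, which holds because $\Gamma$ has no exceptional eigenvalue: for $\psi\in C_c^\infty(Y)$,
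\begin{equation}\label{eq:mixing}
\int_Y\psi(z\nn(s))\overline{\psi(z)}\dd z=\Big|\int_Y\psi\Big|^2+O\big(\|\psi\|_r^2(1+|s|)^{-1/2}\big).
\end{equation}

\subsection{Periodic orbits}
For $j\in\ZZ$ let $z^{(j)}=(\Gamma\nn(\alpha j)\ab(\alpha),\Gamma)$. These points lie in a compact set which depends only on $A$, and
\[
z(j+x)=z^{(j)}\nn(x)\ab(1/N).
\]

\begin{lem}\label{lem:periodic}
Let $R=Q^{1/(2A_0)}$. For every $j\in\ZZ$ the first alternative of Theorem \ref{thm:LMW} holds with $z_0=z^{(j)}$.
\end{lem}

\begin{proof}
We have $R^{A_0}=Q^{1/2}\leq N$, so the theorem applies. Suppose that the second alternative holds and put $\Delta=Q^{1/2}(\log N)^{A_0}/N$. Let $\theta$ be the fractional part of $\alpha j$. Then there are
\[
g_1=\nn(\theta)\ab(\alpha)+O(\Delta),\qquad g_2=1+O(\Delta)
\]
in $G$ such that the stabilizer $g_1^{-1}\Gamma g_1\cap g_2^{-1}\Gamma g_2$ is a lattice of covolume $O(R)$. Hence $g=g_1g_2^{-1}$ lies in the commensurator of $\Gamma$ in $G$. This means that $g=q^{-1/2}M$, where $M$ is an integer matrix with coprime entries and determinant $q\geq1$. By the elementary divisor theorem, $\Gamma\cap g\Gamma g^{-1}$ is conjugate in $\Gamma$ to $\Gamma_0(q)$, which has index at least $q$. Therefore $q\ll R\leq Q^{1/2}$.

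Comparing entries, we find
\[
M=\begin{pmatrix}a&*\\c&b\end{pmatrix}=q^{1/2}\begin{pmatrix}\alpha^{1/2}&*\\0&\alpha^{-1/2}\end{pmatrix}+O(q^{1/2}\Delta).
\]
Thus $a,b$ are positive integers with $b\ll q^{1/2}$ and $a/b=\alpha+O(\Delta)$. Since $Q\geq N^{\eta/2}$, we have $b\leq Q$ and $|\alpha-a/b|\leq Q/N$ for large $N$. This contradicts the assumption that $\alpha$ is not $(Q,N)$-approximable.
\end{proof}

\subsection{Inserting the weight}
Theorem \ref{thm:LMW} does not allow for the weight $v$. We remove it by averaging along the flow and applying the Cauchy--Schwarz inequality, a device used by Venkatesh in \cite{Venkatesh}, Section 3.

\begin{prop}\label{prop:compact}
There are absolute constants $C\geq10$ and $0<c\leq1$ such that
\[
\int_{-J}^Jv(x)\Psi(z(x))\dd x\ll P^C\big(Z^{-1/3}+Z^CQ^{-c}\big).
\]
\end{prop}

\begin{proof}
Let $L=P^{2r+3}Z$, so that $\|\psi_1\|_r,\|\psi_2\|_r\ll L$ by \eqref{eq:psi}. For $1\leq T\leq N^{1/2}$ define
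\[
\Psi_T(z)=\frac1T\int_0^T\Psi(z\nn(s))\dd s.
\]
Fix $j\in\ZZ$. By \eqref{eq:flow} and the bounds $v,v'\ll1$, a change of variables gives
\begin{equation}\label{eq:shift}
\int_j^{j+1}v(x)\Psi(z(x))\dd x=\int_j^{j+1}v(x)\Psi_T(z(x))\dd x+O(L^2T/N).
\end{equation}
The function $\Theta=|\Psi_T|^2$ is supported where both heights are $O(ZT^2)$, and it satisfies $\|\Theta\|_r\ll L^4T^{2r}$. Lemma \ref{lem:periodic} yields
\begin{equation}\label{eq:applyLMW}
\int_j^{j+1}|\Psi_T(z(x))|^2\dd x=\int_{Y\times Y}|\Psi_T|^2+O\big(L^4Z^{A_0}T^{2A_0+2r}R^{-\kappa_0}\big).
\end{equation}
A matrix coefficient of $\Psi$ is a product of matrix coefficients of $\overline{\psi_1}$ and $\psi_2$. Opening the square and using \eqref{eq:mixing} and \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:variance}
\int_{Y\times Y}|\Psi_T|^2=\Big|\int_Y\psi_1\Big|^2\Big|\int_Y\psi_2\Big|^2+O(L^4T^{-1/2})\ll P^{12}Z^{-4/3}+L^4T^{-1/2}.
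\end{equation}
We may assume $\kappa_0\leq1$, and we choose $T=R^{\kappa_0/(2A_0+2r+1)}$. This is an absolute positive power of $Q$, and $T\leq Q\leq N^{1/2}$. By the Cauchy--Schwarz inequality, \eqref{eq:shift}, \eqref{eq:applyLMW} and \eqref{eq:variance} combine to
\[
\int_j^{j+1}v(x)\Psi(z(x))\dd x\ll P^6Z^{-2/3}+L^2Z^{A_0/2}T^{-1/4}.
\]
Summing over the $O(P^2)$ integers $-J\leq j<J$ completes the proof.
\end{proof}

\section{Proof of the asymptotic formulae}\label{s:proof}

With $C$ and $c$ as in Proposition \ref{prop:compact} we now fix
\[
Z=Q^{c/(C+1)},\qquad P=Z^{1/(6C)}.
\]
These values satisfy the conditions of Notation \ref{not:block}. We write
\[
\mu(t)=\begin{cases}(\log t+2\gamma)(\log(\alpha t)+2\gamma)&\text{if }\lambda_1=\lambda_2=d,\\0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:block}
In the situation of Notation \ref{not:block} we have
\[
S(N,N')=\int_N^{N'}\mu(t)\dd t+O(N^{1+\varepsilon}P^{-1/2}).
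\]
\end{prop}

\begin{proof}
With our choice of parameters, the error in Corollary \ref{cor:trunc} and the bound in Proposition \ref{prop:compact} are both $O(N^\varepsilon Z^{-1/6})$. Corollary \ref{cor:horo} therefore gives
\[
S(N,N')=\mathcal M+O(N^{1+\varepsilon}P^{-1/2}),\qquad\mathcal M=\int_{|x|\leq Z/N}v(x)\overline{E_1(\alpha x)}E_2(x)\dd x.
\]
Trivially $E_j(x)\ll N^{1+\varepsilon}$. If $\lambda_j\neq d$ for some $j$, then $E_j(x)\ll P^3N^{1/2}$ by Lemma \ref{lem:vector}. In this case $\mathcal M\ll P^3ZN^{1/2+\varepsilon}$, which is acceptable since $P^{60}\leq Z\leq N^{1/8}$.

Now let $\lambda_1=\lambda_2=d$. Put
\[
F_j(t)=(\log t+2\gamma)W_j(t/N),\qquad \widehat F_j(x)=\int_0^\infty F_j(t)e(tx)\dd t.
\]
Dirichlet's formula $\sum_{n\leq t}d(n)=\int_0^t(\log u+2\gamma)\dd u+O(t^{1/2})$ and summation by parts show that
\[
E_j(x)=\widehat F_j(x)+O(ZN^{1/2})\qquad\text{for }x\ll Z/N.
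\]
In the same range $v(x)=v(0)+O(Z/N)$. For all $x$ we have $\widehat F_j(x)\ll N^{1+\varepsilon}(1+N|x|/P)^{-1}$, which lets us extend the integral to $\RR$. We obtain
\[
\mathcal M=v(0)\int_\RR\overline{\widehat F_1(\alpha x)}\,\widehat F_2(x)\dd x+O\big(Z^2N^{1/2+\varepsilon}+N^{1+\varepsilon}P^2/Z\big).
\]
By Fourier inversion the integral equals
\[
\int_0^\infty F_1(t)F_2(\alpha t)\dd t=\int_0^\infty\mu(t)W_1(t/N)\dd t=\int_N^{N'}\mu(t)\dd t+O(N^{1+\varepsilon}/P).
\]
Since $v(0)=1+O(1/P)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Let $Q=X^\eta$ as in the theorem. By \eqref{eq:holder}, the range $n\leq XQ^{-1/2}$ contributes $O(X^{1+\varepsilon}Q^{-1/2})$ to the sum. The same bound holds for the corresponding part of $\int_0^X\mu(t)\dd t$. We split the rest into $O(\log X)$ blocks $(N,N']$ with $XQ^{-1/2}\leq N<N'\leq\min(2N,X)$.

For such a block, $Q^{1/2}/N\leq Q/X$, so $\alpha$ is not $(Q^{1/2},N)$-approximable. Moreover $N^{\eta/2}\leq Q^{1/2}\leq X^{1/8}\leq N^{1/2}$. We may thus apply Proposition \ref{prop:block} with $Q^{1/2}$ in place of $Q$. Its error term is $O(X^{1+\varepsilon}Q^{-2\kappa})$ for an absolute constant $0<\kappa\leq\frac14$. We sum over the blocks and take $\varepsilon$ small in terms of $\eta$.
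\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
Take $\eta=1/(2\tau)\leq\frac14$ and $Q=X^\eta$. For $b\leq Q$ we have $|\alpha-a/b|\gg X^{-1/2}$, whereas $Q/X\leq X^{-3/4}$. Hence $\alpha$ is not $(Q,X)$-approximable for large $X$. Theorem \ref{thm:technical} gives the result with $\delta=\kappa/2$.
\end{proof}

\section{Rankin--Selberg theory and arbitrary slopes}\label{s:RS}

It remains to evaluate the diagonal sum in Proposition \ref{prop:major}. By the Rankin--Selberg method \cite{Rankin,Selberg} there is an absolute constant $0<\delta_0\leq\frac12$ such that for normalized Hecke cusp forms $f,g$ and all $K>0$
\begin{equation}\label{eq:RS}
\sum_{k\leq K}\lambda_f(k)\lambda_g(k)=\mathbf 1_{f=g}\,c_fK+O(K^{1-\delta_0}),
\end{equation}
where $c_f>0$. With the convention $\lambda_f(p^{-1})=0$ we put
\[
\rho_f(q)=\prod_{p^\nu\,\|\,q}\frac{\lambda_f(p^\nu)-\lambda_f(p^{\nu-2})/p}{1+1/p}.
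\]

\begin{thm}\label{thm:precise}
There is an absolute constant $\delta>0$ with the following property. Let $f,g$ be normalized Hecke cusp forms for $\SL_2(\ZZ)$, let $1/A\leq\alpha\leq A$ and $|\beta|\leq A$, and put $Q=X^{1/200}$. If $f=g$ and there are coprime $a,b\geq1$ with $b\leq Q$ and $|\alpha-a/b|\leq Q/X$, then
\[
S_{\lambda_f,\lambda_f}(X)=c_f\frac{\rho_f(ab)}b\,\operatorname{meas}\Big\{t\in(0,X]:\ 0\leq\Big(\alpha-\frac ab\Big)t+\beta<1\Big\}+O(X^{1-\delta}).
\]
In all other cases $S_{\lambda_f,\lambda_g}(X)\ll X^{1-\delta}$. The implied constants depend only on $f,g$ and $A$.
\end{thm}

\begin{lem}\label{lem:diagonal}
For coprime $a,b\geq1$ and $K>0$ we have $\rho_f(ab)\ll(ab)^{1/8}$ and
\[
\sum_{k\leq K}\lambda_f(bk)\lambda_g(ak)=\mathbf 1_{f=g}\,c_f\rho_f(ab)K+O\big((ab)^{1/8}K^{1-\delta_0}\big).
\]
\end{lem}

\begin{proof}
For a prime $p$ and $\nu\geq1$, writing the Hecke eigenvalues in terms of the Satake parameters gives the identity
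\[
\sum_{j\geq0}\lambda_f(p^{\nu+j})\lambda_g(p^j)x^j=\frac{\lambda_f(p^\nu)-\lambda_f(p^{\nu-1})\lambda_g(p)x+\lambda_f(p^{\nu-2})x^2}{1-x^2}\sum_{j\geq0}\lambda_f(p^j)\lambda_g(p^j)x^j.
\]
We use it with $x=p^{-s}$ for $p^\nu\,\|\,b$, and with $f$ and $g$ interchanged for $p^\nu\,\|\,a$. Let $\sum_l\omega(l)l^{-s}$ be the product of the resulting fractions. Then
\[
\lambda_f(bk)\lambda_g(ak)=\sum_{lk'=k}\omega(l)\lambda_f(k')\lambda_g(k').
\]
The bound $|\lambda_f(n)|\leq d(n)n^{7/64}$ of Kim and Sarnak \cite{KS}, and the same bound for $g$, show that
\[
\sum_l|\omega(l)|l^{-1/2}\ll(ab)^{7/64+\varepsilon}\ll(ab)^{1/8}.
\]
If $f=g$, the relation $\lambda_f(p^{\nu-1})\lambda_f(p)=\lambda_f(p^\nu)+\lambda_f(p^{\nu-2})$ gives $\sum_l\omega(l)/l=\rho_f(ab)$. The lemma follows by applying \eqref{eq:RS} to the sum over $k'\leq K/l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
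If $\alpha$ is not $(Q,X)$-approximable, Theorem \ref{thm:technical} gives $S_{\lambda_f,\lambda_g}(X)\ll X^{1-\kappa/200}$. Otherwise we apply Proposition \ref{prop:major}. The variable $k$ then runs over an interval contained in $(0,X/b]$, and we evaluate the sum by Lemma \ref{lem:diagonal}. Since $a\ll b$, the error is
\[
\ll b^{1/4}(X/b)^{1-\delta_0}\leq X^{1-\delta_0}.
\]
This proves the theorem with $\delta=\min(\kappa/200,1/100,\delta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allslopes}]
The case $f\neq g$ is contained in Theorem \ref{thm:precise}. Let $f=g$ and let $\alpha$ be irrational. Whenever the main term in Theorem \ref{thm:precise} is present, it is $O(Xb^{-3/4})$ by Lemma \ref{lem:diagonal}. As $|\alpha-a/b|\leq Q/X$ tends to zero and $\alpha$ is irrational, $b$ tends to infinity with $X$. Hence the sum is $o(X)$.
\end{proof}

\end{document}
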